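# Guessing an Optimal Travelling Salesman Tour with O(n log log n) Bits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe a polynomial-time algorithm $T$ that finds an optimal tour of any asymmetric travelling salesman instance with $n$ cities and integer weights at most $W$, with probability $2^{-O(n\log\log(nW))}$. The best previous exponent was of order $n\log n$. $T$ guesses a colour for each city and a few arcs, and otherwise only solves assignment problems. The analysis rests on a property of optimal tours: polylogarithmically many colours suffice to separate all short exchange cycles that would not increase the weight. We prove this by assembling many improving cycles into a single lighter tour. The unweighted case contradicts the Quasilinear Witness Hypothesis.

## 1 Introduction & Main Result

Many algorithms for hard problems repeat a polynomial-time random trial until it succeeds. Paturi and Pudlák [PP10] call such a trial an *OPP algorithm*. Success probability $2^{-h}$ essentially means that a solution has a description of $h$ bits which can be expanded in polynomial time [AM11, DNS16]. For satisfiability, $n$ bits trivially suffice. A tour through $n$ cities takes $n\log n$ bits to write down, although dynamic programming finds an optimal one in about $2^n$ steps [Bel62, HK62].

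Paturi and Pudlák pointed out that, even for Hamiltonian paths, no trial was known that does much better than trying a random order. After the recent refutation of the Exponential Time Hypothesis, Aggarwal [Agg26] proposed this barrier as a hardness assumption. His *Quasilinear Witness Hypothesis* says that $cn\log n$ bits are necessary for some $c>0$.

We consider the weighted problem, where the trial has to find a tour of exactly minimum weight. A *tour* is a directed Hamiltonian cycle. Logarithms are binary.

**Theorem 1.** *Let $G$ be a digraph on $n\ge2$ vertices that has a tour, with integer arc weights in $[0,W]$, $W\geq1$. The algorithm $T$ of Section 4 runs in polynomial time on every execution, and outputs a tour of minimum weight with probability at least*
$$\big(\log(4nW)\big)^{-cn},$$
*where $c$ is an absolute constant.*

For $W\le 2^{\mathrm{polylog}\,n}$ the exponent is $O(n\log\log n)$. It is $o(n\log n)$ whenever $W\le2^{n^{o(1)}}$. No triangle inequality or symmetry is needed. We do not reach the exponent $O(n)$, and the theorem gives nothing new for weights with $n^{\Omega(1)}$ digits.

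Section 2 reviews earlier work. Section 3 gives consequences and explains the difficulty caused by weights. Section 4 defines $T$. Section 5 derives Theorem 1 from a colouring theorem, which Section 6 reduces to the construction of a lighter tour. Sections 7 and 8 carry out this construction, and Section 9 concludes.

## 2 Guessing and Matching

Guessing an ordering of the cities succeeds with probability at least $1/n!$. Aggarwal [Agg26, Proposition 4.1] guesses only the cities at odd positions and inserts the others by a perfect matching. This halves the exponent, and it works for weighted tours as well. To our knowledge it is the best previous bound for polynomial time.

More is known when the trial may be slow. As reported in [Agg26], Ajaykrishnan E S, Lokshtanov, Saurabh and Xue reduce directed Hamiltonicity to $2^{O(n/\log n)}$ graphs of polylogarithmic out-degree. This gives success probability $2^{-O(n\log\log n)}$ for unweighted graphs, but a trial then takes time $2^{O(n/\log n)}$. In the other direction, Drucker's theorem [Dru13] excludes exponents $n^{1-\varepsilon}$ for 3SAT unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.

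Our proof uses several established ideas.

- Extracting expanders with polylogarithmic loss goes back to Komlós and Szemerédi [KS96]. Robust versions and their random subsets are used in [BM24].
- Building optional switches first and setting them last is the absorption method, in the sorting-network form of [KLOP14, DMMPS24].
- Cutting digraphs into pieces of small diameter follows [Sey95]. Its combination with cost scaling [GT90] appears in [BNW22].
- Estimating a matrix from a random sample of its columns follows [RV07].

Besides linear programming duality, integrality of network flows, Turán's bound and scalar tail bounds, we use five published results.

**Isolation** [MVV87]. Give each of $k$ elements an independent uniform weight in $\{1,\dots,Q\}$, where $Q\ge2k$. Then any nonempty family of subsets has a unique lightest member with probability at least $1/2$.

**Concurrent flow** [LR99, directed product demands]. Let a directed network on $2t$ nodes have $t\geq 2$ terminals, with demand $1/t$ for every ordered pair of terminals. Suppose every cut has capacity at least $\phi$ times the demand crossing it. Then all demands can be routed while exceeding capacities by a factor $O(\log(2t)/\phi)$.

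**Cheeger's inequality** [SJ89]. Let $M$ be symmetric and nonnegative with row sums $r>0$, and let $\Delta=\mathrm{diag}(r)$. Suppose $M(A,\bar A)\ge h\min(r(A),r(\bar A))$ for all $A$. Then the second largest eigenvalue of $\Delta^{-1/2}M\Delta^{-1/2}$ is at most $1-h^2/2$.

**Matrix Bernstein** [Tro12]. Let $X_i$ be independent symmetric $N\times N$ matrices of mean zero, with $\|X_i\|\le b$ and $\|\sum\mathbb E X_i^2\|\le b$. For $0<\varepsilon\le1$, $\Pr[\|\sum X_i\|\ge\varepsilon]\le2N\exp(-\varepsilon^2/3b)$.

**Feasible flow** [Gal57]. Vertex supplies summing to zero can be routed within given arc capacities if no vertex set has net supply larger than the capacity leaving it.

## 3 Applicability of the Algorithm $T$

Theorem 1 covers the symmetric problem, since an edge can be replaced by two opposite arcs. It covers shortest Hamiltonian paths, since we can add a vertex joined to all others at weight zero. With all weights zero it finds a Hamiltonian path with probability $2^{-O(n\log\log n)}$, so the Quasilinear Witness Hypothesis is false.

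Weights cause a difficulty of their own. A tour can be modified along cycles of an auxiliary digraph, defined in Section 5. If that digraph has no negative cycle, the tour is a solution of the assignment problem. One might therefore hope to guess a colouring that separates all negative cycles.

Now consider a linearly ordered set in which every forward arc weighs $-1$ and every backward arc weighs $\sqrt n$. It has no negative cycle with fewer than $\sqrt n$ arcs. Yet every set of more than $\sqrt n+1$ vertices contains a negative cycle, so no small colouring separates them all.

For this reason $T$ has two parts. Colours deal with short cycles. Long cycles are dealt with by discarding arcs of large reduced cost and guessing a few arcs of the tour. The second part is repeated once per binary digit of the weights, but the colouring is paid for only once. This is why $W$ enters only through $\log\log W$.

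## 4 The Algorithm $T$

Put $\lambda=\lambda_0+10\lceil\log(nW)\rceil$, where $\lambda_0$ is a sufficiently large absolute constant. Section 6 fixes an integer $d=\lambda^{O(1)}$. Put $\kappa=10d\lambda$.

We view $G$ as a bipartite graph between a copy of the vertices called *tails* and a copy called *heads*. Its perfect matchings are the covers of $G$ by disjoint cycles. To *fix* an arc is to record it and remove its tail and its head.

The Hungarian method computes a lightest perfect matching together with integer *reduced costs*
$$r(u,v)=w(u,v)-a(u)-b(v)\ge0$$
that vanish on this matching. To *guess* a value is to choose its binary encoding uniformly at random.

**Algorithm $T$**

0. If $\lambda^2>n$, guess an ordering of the vertices, output it if it is a tour, and stop.
1. Let $Q=2^{\lceil\log 2n^2\rceil}$. Replace each weight $w(e)$ by $nQ\,w(e)+s(e)$, with independent uniform $s(e)\in\{1,\dots,Q\}$.
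2. Guess one of $\kappa$ colours for every tail and every head. Delete all arcs whose two ends have different colours.
3. Repeat $\lambda+1$ times:
   - Compute reduced costs $r$ for the current graph.
   - Guess an integer $0\le\rho<2^{2\lambda}$ and a list of at most $2n/\lambda^2$ arcs.
   - Fix the listed arcs, and delete all remaining arcs with $r>\rho$.
4. Compute a perfect matching. Output it together with the fixed arcs if they form a tour.

If a guess is malformed or no perfect matching exists, $T$ fails. The running time is polynomial, because $\lambda$ is polynomial in the input length.

## 5 Success Analysis

If $T$ stops in Step 0, it has guessed $O(n\log n)=O(n\log\lambda)$ bits, and Theorem 1 holds. Assume from now on that $\lambda^2\le n$.

By isolation, with probability at least $1/2$ the new weights have a unique lightest tour $H$, and $H$ is optimal for the old weights. We assume this event and write $w$ for the new weights. They are at most $8n^3W$, and $32n^4W\le2^\lambda$.

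Let $u^+$ be the successor of $u$ on $H$. The *exchange digraph* $D$ has an arc $u\to v$ whenever $u\ne v$ and $(u,v^+)$ is an arc of $G$. Its weight is
$$\omega(u\to v)=w(u,v^+)-w(u,u^+).$$

A permutation $\pi$ is *admissible* in a digraph if $u\to\pi(u)$ is an arc for every $u$ that $\pi$ moves. If $\pi$ is admissible in $D$, the arcs $(u,\pi(u)^+)$ form a cycle cover $H_\pi$ of $G$ of weight $w(H)+\omega(\pi)$. Every cycle cover arises in this way.

A *shift* adds $q(u)-q(v)$ to the weight of each arc $u\to v$, for some function $q$. It does not change the weight of any cycle or circulation.

Put $\phi=\lambda^{-3}$ and $\ell=16\lambda^6$. A cycle is *short* if it has at most $\ell$ arcs.

**Theorem 2.** *The vertices have a colouring $\chi$ with $\kappa$ colours such that every short monochromatic cycle of $D$ has positive weight.*

The proof is in Section 6. Both there and here we need a decomposition into expanders. Write $e(A,v)$ for the number of arcs from $A$ to $v$. A digraph on $t\ge2$ vertices is a *$(\phi,d)$-expander* if every vertex set $A$ satisfies
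$$\sum_{v\notin A}\min\{1,\,e(A,v)/d\}\ \ge\ \phi\min\{|A|,\,t-|A|\}.\tag{1}$$
Taking $|A|=1$ shows that $t\ge\phi d$.

**Lemma 1.** *Let a digraph on $U$ with $|U|\le n$ be given, and let $d\ge1$. Then $U$ has an ordered partition into pieces, each a single vertex or inducing a $(\phi,d)$-expander, with the following property. After deleting $x$ vertices and $y$ arcs, where $x+y/d\le\phi\lambda|U|$, every arc between different pieces leads to a later piece. For $d=1$ we can take $y=0$.*

*Proof.* Start with the single piece $U$. If a set $A$ violates (1) in a piece $P$, split $P$ into $P\setminus A$ followed by $A$. Mark for deletion each $v\in P\setminus A$ with $e(A,v)\ge d$, and all arcs from $A$ to the other vertices of $P\setminus A$. This raises $x+y/d$ by less than $\phi$ times the size of the smaller part. A vertex belongs to the smaller part at most $\log n\le\lambda$ times. ∎

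In a $(\phi,1)$-expander, the set reachable from a vertex grows by a factor $1+\phi$ per step until it contains half of the vertices. After that its complement shrinks by a factor $1-\phi$ per step. So all distances are at most $h:=2\lambda/\phi=2\lambda^4$.

We now exhibit guesses that make $T$ output $H$. In Step 2, give the tail $u$ and the head $u^+$ the colour $\chi(u)$. Then $H$ survives, and only monochromatic arcs of $D$ remain. All arcs fixed in Step 3 will belong to $H$, and no unfixed arc of $H$ will be deleted.

At the start of a round of Step 3, define the *gap*
$$\Gamma=\sum_{u\text{ unfixed}}r(u,u^+).$$
It is the weight of the unfixed part of $H$ minus the weight of a lightest perfect matching. Initially $\Gamma<2^\lambda$.

**A) Each round halves the gap.** Guess $\rho=\lfloor\lambda^2\Gamma/n\rfloor$. At most $n/\lambda^2$ unfixed arcs of $H$ have reduced cost above $\rho$. List them.

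Let $D'$ be the exchange digraph on the other unfixed tails, restricted to those current arcs that have $r\le\rho$. Give $u\to v$ the weight $r(u,v^+)-r(u,u^+)$. This is a shift of $\omega$, and it lies in $[-\rho,\rho]$. Apply Lemma 1 to $D'$ with $d=1$. List also the arcs of $H$ leaving the at most $n/\lambda^2$ deleted vertices.

After the round, every remaining cycle $C$ lies in one piece. If $C$ is short, its weight is positive. Otherwise, cut $C$ into at most $4|C|/\ell$ paths with at most $\ell/2$ arcs each. Close each path by at most $h$ arcs of its piece. The resulting closed walk splits into short monochromatic cycles, so its weight is nonnegative. Hence each path weighs at least $-h\rho$, and $C$ weighs at least $-4h\rho|C|/\ell$.

Summing over disjoint cycles, the new gap is at most
$$\frac{4h\rho n}{\ell}=\frac{\rho n}{2\lambda^2}\le\frac\Gamma2 .$$

**B) The last round isolates $H$.** The gap is an integer, so it is zero after $\lambda$ rounds. In the last round $\rho=0$, and every arc of $D'$ has shifted weight zero. A piece with more than one vertex would contain a cycle with at most $h+1$ arcs and weight zero, contrary to Theorem 2. So no cycle remains after this round. The perfect matching in Step 4 is therefore unique, and $T$ outputs $H$.

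**C) The number of guessed bits** in Steps 2 and 3 is
$$2n\lceil\log\kappa\rceil+(\lambda+1)\cdot O\!\big(\lambda+n\lambda^{-2}\log n\big)=O(n\log\lambda),$$
since $\log n\le\lambda$ and $\lambda^2\le n$. All guesses are correct with probability $\lambda^{-O(n)}$. This proves Theorem 1, given Theorem 2.

## 6 Separating the Short Cycles

Let $c_0\ge1$ be a sufficiently large absolute constant, depending only on the concurrent flow theorem. Define in this order
$$\eta=\frac1{2\ell\lambda^2},\quad \Lambda=\frac{c_0\lambda}{\phi},\quad \gamma=\frac1{8\Lambda^2},\quad \phi'=\Lambda^{-4},\quad \Lambda'=\frac{c_0\lambda}{\phi'},$$
$$\tau=\lceil64\lambda\Lambda'^2\rceil,\quad m=4\tau^{16},\quad p=\frac1{m\tau},\quad d=p^{-8},\quad d'=2pd .$$
Each of these is within a constant factor of a fixed power of $\lambda$. In particular $\eta\asymp\lambda^{-8}$, $\Lambda\asymp\lambda^4$, $\Lambda'\asymp\lambda^{17}$ and $\tau\asymp\lambda^{35}$. The numerical inequalities below hold once $\lambda_0$ is large enough.

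From now on, arcs of $D$ carry the weights $\tilde\omega=2n\omega-1$. These are integers of absolute value at most $2^\lambda$. A cycle with $\omega\le0$ is negative for $\tilde\omega$. On the other hand, if $\pi$ is not the identity and $H_\pi$ is a tour, then $\omega(\pi)\ge1$ and so $\tilde\omega(\pi)>0$. Hence
$$\text{no admissible }\pi\text{ of negative weight makes }H_\pi\text{ a tour.}\tag{2}$$

The following theorem is proved in Sections 7 and 8, without using (2).

**Theorem 3.** *Let some arcs of $D$ form a $(\phi,d)$-expander on a set $P$ of $N$ vertices. Suppose that after a shift their weights lie in $[-\rho,\rho]$, where $\rho>0$. Suppose they carry a nonnegative circulation $g$ with inflow at most $1$ at each vertex, value at most $1/d$ on each arc, and weight at most $-\eta\rho N$. Then some admissible $\pi$ of negative weight makes $H_\pi$ a tour.*

By (2), such a circulation cannot exist. Duality turns this into one step of cost scaling.

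**Lemma 2.** *Let $F$ be a set of arcs of $D$ inside $U$ whose weights, after a shift, lie in $[-\rho,\rho]$, where $\rho>0$. We can delete at most $3|U|/\lambda^2$ vertices and $3d|U|/\lambda^2$ arcs so that, after another shift, all remaining arcs of $F$ weigh at least $-\rho/2\ell$.*

*Proof.* Apply Lemma 1 to $F$. This deletes at most $|U|/\lambda^2$ vertices and $d|U|/\lambda^2$ arcs.

In an expander piece of size $N$, minimize the weight of a circulation subject to the two capacity bounds of Theorem 3. By (2), the minimum exceeds $-\eta\rho N$. Duality gives a shift and numbers $y_v,z_e\ge0$ with
$$\sum_v y_v+\frac1d\sum_e z_e\le\eta\rho N,$$
such that each arc $e=(u\to v)$ of the piece has shifted weight at least $-y_v-z_e$.

Delete the vertices with $y_v>\rho/4\ell$ and the arcs with $z_e>\rho/4\ell$. There are at most $4\ell\eta N=2N/\lambda^2$ such vertices and at most $2dN/\lambda^2$ such arcs. The remaining arcs inside pieces now satisfy the bound. The remaining arcs between pieces all lead to later pieces, so a further shift that is constant on each piece makes them nonnegative. ∎

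*Proof of Theorem 2.* Let $U$ be any nonempty vertex set. We apply Lemma 2 repeatedly, accumulating the deletions. Let $F_k$ be the set of arcs that lie on a short negative cycle in $U$ avoiding the first $k$ sets of deletions. We claim that a shift puts all weights of $F_k$ in $[-\rho_k,\rho_k]$, where $\rho_k=2^{\lambda-k}$.

This holds for $k=0$. Applying Lemma 2 to $F_k$ gives the lower bound $-\rho_k/2\ell$ on its surviving arcs. An arc of $F_{k+1}$ lies on a negative cycle of at most $\ell$ such arcs, so it weighs at most $\rho_k/2$. This proves the claim.

For $k=2\lambda$ we have $\ell\rho_k<1$. Cycle weights are integers, so no short negative cycle survives. In total we have deleted at most $|U|/2$ vertices and at most $d|U|$ arcs.

By Turán's bound, the surviving vertices include at least $|U|/10d$ that span no deleted arc. These vertices span no short negative cycle. Give them one colour and repeat with the uncoloured vertices. After $\kappa=10d\lambda$ colours, fewer than $ne^{-\lambda}<1$ vertices are left. ∎

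## 7 Layers

We now prove Theorem 3. Only arcs of the given expander are used, with their shifted weights. The first step is to find many subsets of $P$ that $H$ visits in a regular pattern, each of which inherits the hypotheses.

**Lemma 3.** *A $(\phi,d)$-expander on $t\le n$ vertices carries a nonnegative circulation $f$ with inflow $r(v)\in[1/2,\Lambda]$ at every vertex, $f\le\Lambda/d$ on every arc, and*
$$f(A,\bar A)\ge\tfrac12\min\{|A|,|\bar A|\}\quad\text{for all }A.$$
*The same holds with $\phi',d',\Lambda'$ in place of $\phi,d,\Lambda$.*

*Proof.* Split each vertex $v$ into an arc $v_{\rm in}\to v_{\rm out}$ of capacity $1$. Replace each arc $u\to v$ by an arc $u_{\rm out}\to v_{\rm in}$ of capacity $1/d$. The terminals are the nodes $v_{\rm out}$.

A cut whose source side contains exactly the terminals of $A$ has capacity at least the left side of (1). The demand crossing it is $|A||\bar A|/t\le\min\{|A|,|\bar A|\}$. So the concurrent flow theorem applies. Each terminal sends as much as it receives, hence the sum of all flows is a circulation. It carries at least $|A||\bar A|/t$ out of $A$. ∎

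Identify $P$ with $\mathbb Z_N$ in the cyclic order of $H$. Note that $N\ge\phi d$ is much larger than $m$.

**Lemma 4.** *There is a set $S\subseteq\mathbb Z_N$, any two of whose $t$ elements are at cyclic distance greater than $m$, such that for each $j=1,\dots,m$ the layer $S+j$*

*(i) induces a $(\phi',d')$-expander, and*

*(ii) contains disjoint cycles of total weight at most $-\eta\rho t/4$.*

*Proof.* Mark each element of $\mathbb Z_N$ independently with probability $p$. Let $S$ consist of the marks with no other mark within distance $m$. For a fixed $j$, let $Y$ be the set of all marks translated by $j$, and let $Z=S+j\subseteq Y$.

*Linear statistics.* Fix a function $\psi$ on $P$ with $\sum|\psi|\le1$ and $\max|\psi|\le1/\phi d$. We claim that, except with probability $2^{-5\lambda}$,
$$\Big|\sum_Y\psi-p\sum_P\psi\Big|\le\frac p\tau,\qquad \sum_{Y\setminus Z}|\psi|\le\frac{5p}\tau .\tag{3}$$
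The first estimate is Bernstein's inequality, with exponent at least $p\phi d/3\tau^2$.

For the second, each element lies in $Y\setminus Z$ with probability at most $2mp^2=2p/\tau$. Split $\mathbb Z_N$ into at most $4m+1$ classes with distances greater than $2m$ inside each class. Within a class these events are independent. A sum of independent variables in $[0,b]$ exceeds twice its mean plus $10\lambda b$ with probability at most $e^{-10\lambda}$. Adding over the classes gives the bound $4p/\tau+(4m+1)10\lambda/\phi d\le5p/\tau$.

Take $f$ from Lemma 3, and put $a(u)=\sum_v g(u,v)\tilde\omega(u\to v)$. We apply (3) to the functions
$$\frac{f(u,\cdot)}\Lambda,\quad \frac{f(\cdot,u)}\Lambda,\quad g(u,\cdot),\quad g(\cdot,u),\quad \frac{g(u,\cdot)\tilde\omega(u\to\cdot)}\rho\quad(u\in P),\qquad \frac1N,\quad \frac a{\rho N}.$$

*A matrix statistic.* Let $M=(f+f^{\mathsf T})/2$, $\Delta=\mathrm{diag}(r)$ and $B=\Delta^{-1/2}M\Delta^{-1/2}$. Then $\|B\|=1$. By Cheeger's inequality with $h=1/2\Lambda$, the second eigenvalue of $B$ is at most $1-\gamma$. Each column $b_v$ of $B$ satisfies $\|b_v\|^2\le2\Lambda/d$.

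Let $R$ be the diagonal projection onto $Y$. Then
$$E:=BRB/p-B^2=\sum_v\big(1_{v\in Y}/p-1\big)b_vb_v^{\mathsf T}.$$
Matrix Bernstein with $b=2\Lambda/pd$ gives $\|E\|\le p^3$, except with probability $2^{-5\lambda}$.

By a union bound, some choice of marks satisfies all these estimates for all $j$. We fix such a choice. In particular $t=pN(1\pm6/\tau)$.

*Proof of (i).* Put $J=RBR/p$. Substituting $BRB=p(B^2+E)$ twice gives
$$J^3=RB^3R/p+RBER/p+RERBR/p^2 .$$
The last two terms together have norm at most $2p$.

If $\xi$ is the top unit eigenvector of $B$, then $B^3\preceq(1-\gamma)B^2+\gamma\xi\xi^{\mathsf T}$. Also $\|RB^2R\|=\|BRB\|\le p(1+p^3)$. So the second eigenvalue of $J^3$ is at most $1-\gamma/2$, and that of $J$ is at most $1-\gamma/6$.

Put $\theta=6\Lambda/\tau\le\gamma/2000$. By (3), the numbers $r'(u)=M(u,Y)/p$ satisfy $r'(u)/r(u)\ge1-2\theta$. The Laplacian of the weights $M/p$ on $Y$ is
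$$\Delta^{1/2}\big(\mathrm{diag}(r'/r)-J\big)\Delta^{1/2},$$
with all matrices restricted to $Y$. Since $r\ge1/2$, its second smallest eigenvalue is at least $(\gamma/6-2\theta)/2\ge\gamma/14$. Hence
$$M(A,Y\setminus A)\ge p\gamma|A|/28\qquad\text{for }A\subseteq Y,\ |A|\le|Y|/2 .$$

Now let $A\subseteq Z$ with $|A|\le t/2$. By (3), we have $M(A,Y\setminus Z)\le p\theta|A|$. Also by (3), the $f$-inflow and $f$-outflow of a vertex within $Z$ differ by at most $2p\theta$. Therefore both $f(A,Z\setminus A)$ and $f(Z\setminus A,A)$ are at least
$$p|A|(\gamma/28-2\theta)\ge p\gamma|A|/30 .$$

Finally, for any $A\subseteq Z$ and any $v$,
$$f(A,v)\le\min\{2p\Lambda,\ e(A,v)\Lambda/d\}=2p\Lambda\min\{1,\ e(A,v)/d'\}.$$
This gives (1) for $Z$ with $d'$ and the constant $\gamma/60\Lambda\ge\phi'$.

*Proof of (ii).* Restrict $g/p$ to $Z$. By (3), each vertex has inflow at most $1+6/\tau$ and imbalance at most $12/\tau$. The weight is at most
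$$\sum_{u\in Z}\big(a(u)+6\rho/\tau\big)\le pN\rho\,(-\eta+6/\tau)+6\rho t/\tau\le-\tfrac34\eta\rho t .$$

Let $f'$ be the circulation that Lemma 3 provides on $Z$, using (i). The net imbalance of a set $A\subseteq Z$ is at most $12\min\{|A|,t-|A|\}/\tau$. By the feasible flow theorem, some flow bounded by $24f'/\tau$ cancels all imbalances. It adds at most $24\Lambda'/\tau$ to each inflow, and at most $24\Lambda'\rho t/\tau\le\eta\rho t/4$ to the weight.

Half of the resulting circulation has inflows at most $1$ and weight at most $-\eta\rho t/4$. By integrality, some union of disjoint cycles is at least as light. ∎

Identify each layer with $S$, and multiply permutations from left to right. Choose a permutation $\pi_j$ of $S$ admissible in layer $j$, for each $j$. Together they define an admissible permutation $\pi$ of the vertices, with $\pi(s+j)=\pi_j(s)+j$ and all other vertices fixed.

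Let $c$ be the cyclic successor map of $S$. From $s+j$, the cover $H_\pi$ goes to the successor of $\pi_j(s)+j$ on $H$. It then follows $H$ to $\pi_j(s)+j+1$ if $j<m$, and to $c(\pi_m(s))+1$ if $j=m$. Every cycle of $H_\pi$ meets the first layer. Consequently,
$$H_\pi\text{ is a tour}\iff\pi_1\pi_2\cdots\pi_m\,c\text{ is a }t\text{-cycle}.\tag{4}$$

## 8 Switches

Negative cycles will generally break the tour into several cycles. The next lemma rejoins them, using a number of layers that is independent of the damage.

**Lemma 5.** *Let $\tau^{15}$ layers, each a $(\phi',d')$-expander, be given on the same set $S$ of size $t\le n$. There is a sign $\epsilon$ with the following property. For every permutation $\sigma$ of $S$ with $\mathrm{sgn}\,\sigma=\epsilon\cdot(-1)^{t-1}$, there are admissible $\pi_j$ such that $\pi_1\cdots\pi_{\tau^{15}}\,\sigma$ is a $t$-cycle.*

*Proof.* Note that $d'\ge\tau^6$ and $t\ge\phi'd'\ge\tau^5$.

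**A) Bridges.** For each layer take $f$ from Lemma 3. Put $K(u,v)=f(u,v)/2\Lambda'$ for $u\ne v$, and fill in the diagonal so that rows sum to $1$. Then $K$ is doubly stochastic, its off-diagonal entries are at most $1/d'$, and $K'=2K-I$ is doubly stochastic too.

For $x$ orthogonal to the constants, Cheeger's inequality for the symmetric part of $K'$ gives
$$\|xK\|^2\le\tfrac12\big(\|x\|^2+\langle x,xK'\rangle\big)\le\big(1-1/16\Lambda'^2\big)\|x\|^2 .$$
So every product of at least $\tau$ such matrices has all entries in $[1/2t,\,3/2t]$.

A *bridge* from $u$ to $v$ is a walk of $2\tau$ steps with prescribed matrices $K_1,\dots,K_{2\tau}$ of this kind, started at $u$ and conditioned to end at $v$. At time $i$, it is at $z$ with probability at most
$$3(K_1\cdots K_i)(u,z)\quad(i\le\tau),\qquad 3(K_{i+1}\cdots K_{2\tau})(z,v)\quad(i\ge\tau).$$

Call a family of random positions *$\beta$-light* if the expected number of them equal to any given $z$ is at most $\beta$. The two bounds have the following consequences.

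- **(B1)** A bridge visits a given $z\notin\{u,v\}$ with probability at most $9\tau^2/d'$. Indeed, a product of $i$ of our matrices has off-diagonal entries at most $i/d'$.
- **(B2)** Consider a family of bridges with the same matrices. If their starting points and their endpoints are each $\beta$-light, then their positions at any fixed time are $3\beta$-light.

Given an arc $u\to v$ of a layer, we *complete* it as follows. Draw a bridge from $v$ to $u$ using only that layer's matrix, and erase its loops. Together with the arc this gives a cycle of length at most $2\tau+1$.

Completing an arc drawn with probability proportional to $f$ gives a random cycle in the layer. Each end of the arc equals a given vertex with probability at most $2\Lambda'/t$. Some cycle length has probability at least $1/2\tau$, and we condition on it. By (B2), the cycle then contains any given vertex with probability at most
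$$2\tau(2\tau+1)\cdot6\Lambda'/t\le\tau^3/t .$$

At least $\tau^{14}/2$ layers have the same chosen length $k\ge2$. We use only these layers, and take the identity in the others.

**B) Optional 3-cycles.** Place a token named $x$ on each position $x\in S$. We will choose a *base* permutation $b_j$ for each layer. Running the base permutations moves the tokens, and we write $b$ for their product.

In some layers $b_j$ is the identity, and certain disjoint cycles may optionally be applied instead. For such a cycle $C$, let $\hat C$ be the corresponding cycle on the names of the tokens that occupy it in the base run. Applying any selection of optional cycles turns the product $b$ into $(\prod\hat C)\,b$, with the factors in layer order.

A *switch* for the 3-cycle $(x\ y\ z)$ is a pair of optional $k$-cycles $C,C'$, with $C$ in the earlier layer, such that
$$\hat C=(x_1\ x_2\cdots x_k),\qquad \hat C'=(y\ x_2\cdots x_k)^{-1},\qquad x_1=x,\quad x_k=z .$$
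Then $\hat C\hat C'=(x\ y\ z)$.

We claim that $5\tau^{13}$ consecutive usable layers suffice to install switches for any prescribed family of disjoint 3-cycles.

Divide these layers into $\tau^{11}$ batches of $5\tau^2$ layers. Consider one batch, with all earlier base permutations already fixed. For each 3-cycle $(x\ y\ z)$ still lacking a switch, draw an independent *attempt* as follows.

Draw random $k$-cycles $C$ and $C'$, as in A), for two designated layers of the batch. The *anchors* are the positions on $C$ and $C'$ and the current positions of $x,y,z$. The attempt's *own tokens* are $x,y,z$ and the $k-2$ tokens now at the inner positions of $C$. The attempt does four things in order:

1. It moves $x$ and $z$ to the first and last positions of $C$.
2. It reserves a layer for $C$.
3. It moves $x_k,\dots,x_2,y$ to the successive positions of $C'$.
4. It reserves a layer for $C'$.

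Tokens are moved one at a time. Each of the $k+2$ moves takes $2\tau$ layers and follows a bridge between two anchors. Whenever the bridge traverses an arc, we complete that arc and put the resulting cycle into the base permutation of that layer. The schedule is the same for all attempts and takes $2\tau(k+2)+2\le5\tau^2$ layers.

Call the attempt *proper* if its anchors are distinct and, in each move, neither the bridge nor its completions visit an anchor other than the two ends of that move. In a proper attempt, a move disturbs no other own token. Run in isolation, a proper attempt therefore installs the desired switch.

Two anchors coincide with probability $O(k\tau^3/t)$. By (B1), a forbidden visit has probability $O(\tau^5/d')$. So the attempt is proper with probability $1-O(1/\tau)$.

The *footprint* of an attempt consists of its anchors and all positions visited by its bridges, including those drawn for completions. It is described by $O(\tau^3)$ random positions.

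Across the at most $t$ attempts, each anchor forms a $\tau^3$-light family. For the positions of $x,y,z$ this holds because the 3-cycles are disjoint. Applying (B2) twice, each of the $O(\tau^3)$ positions forms a $9\tau^3$-light family. So any given position lies in $O(\tau^6)$ footprints in expectation.

Activate each attempt independently with probability $q=\tau^{-10}$. Given its own footprint, an attempt meets the footprint of another active attempt with probability $O(q\tau^9)=O(1/\tau)$. Keep the active, proper attempts for which this does not happen. Each attempt is kept with probability at least $q/2$, so some outcome keeps a fraction $q/2$ of them. Fix that outcome.

The kept attempts have disjoint footprints. Hence their cycles combine into admissible base permutations, and they do not move each other's own tokens. Their switches act on disjoint sets of tokens, so they commute. After $\tau^{11}$ batches, at most $t(1-q/2)^{\tau^{11}}<1$ of the 3-cycles lack a switch. This proves the claim.

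**C) Merging.** Name the tokens $1,\dots,t$. Let $s_1,\dots,s_{t-1}$ list the transpositions $(1\,2),(3\,4),\dots$ followed by $(2\,3),(4\,5),\dots$.

For any permutation $\sigma'$ there are $e_i\in\{0,1\}$ such that $s_1^{e_1}\cdots s_{t-1}^{e_{t-1}}\sigma'$ is a $t$-cycle. To see this, go through $i=t-1,\dots,1$, and multiply by $s_i$ on the left exactly when its two points lie in different cycles. Each such multiplication merges two cycles. At the end all consecutive tokens lie in the same cycle.

If $\sigma'$ has the sign of a $t$-cycle, then $\sum e_i$ is even. With $e'_i=e_1+\dots+e_i\bmod2$ we then have
$$s_1^{e_1}\cdots s_{t-1}^{e_{t-1}}=\prod_{i=1}^{t-2}(s_is_{i+1})^{e'_i}.$$

The factors formed from the first group of transpositions commute with each other, and so do those formed from the second group. One factor lies between the two groups. Separating odd and even $i$ within each group arranges the factors into five rounds, with disjoint supports in each round.

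Each factor is a 3-cycle or a double transposition, and $(u\,v)(x\,y)=(u\,v\,x)(u\,y\,x)$. So ten successive families of disjoint optional 3-cycles can realize every such product. These families do not depend on $\sigma'$.

By B), we can install all of them in $50\tau^{13}\le\tau^{14}/2$ usable layers. Put $\epsilon=\mathrm{sgn}\,b$. Given $\sigma$ as in the lemma, set the switches as required for $\sigma'=b\sigma$. ∎

*Proof of Theorem 3.* Split the $m$ layers of Lemma 4 into four blocks of $\tau^{16}$ layers.

In blocks 1 and 3, choose the negative cycles of Lemma 4(ii) in every layer. Call the two products $a_1$ and $a_3$. Each of these blocks weighs at most $-\tau^{16}\eta\rho t/4\le-2\tau^{15}\rho t$.

Apply Lemma 5 to the first $\tau^{15}$ layers of blocks 2 and 4, obtaining signs $\epsilon_2$ and $\epsilon_4$. Whatever permutations it selects, each of these blocks weighs at most $\tau^{15}\rho t$. So the pair of blocks 1, 2 has negative weight, and so has the pair 3, 4. There are three cases.

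- If $\mathrm{sgn}\,a_1=\epsilon_2$, use only blocks 1 and 2. Lemma 5 with $\sigma=ca_1$ gives a product $a_2$ such that $a_2ca_1$ is a $t$-cycle. Its conjugate $a_1a_2c$ is then a $t$-cycle too.
- If $\mathrm{sgn}\,a_3=\epsilon_4$, do the same with blocks 3 and 4.
- Otherwise, take any product $a_2$ supplied by Lemma 5 in block 2. It has sign $\epsilon_2$. Then $\sigma=ca_1a_2a_3$ has the sign required in block 4. Lemma 5 gives $a_4$ such that $a_1a_2a_3a_4c$ is a $t$-cycle.

In each case the total weight is negative, and $H_\pi$ is a tour by (4). ∎

This completes the proofs of Theorems 2 and 1.

## 9 Summary & Outlook

An optimal travelling salesman tour can be recovered in polynomial time from $O(n\log\log(nW))$ bits, after a random perturbation of the weights. Most of these bits describe a colouring. The expanders, layers and switches occur only in the proof that the colouring exists. The algorithm itself solves a sequence of assignment problems. The constant $c$ from our proof is large, and we have made no attempt to reduce it.

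Two questions remain open. The first is whether $O(n)$ bits suffice, which would match the exponent of dynamic programming. Our construction needs polylogarithmically many layers, and hence polylogarithmically many colours. The second is whether the dependence on $W$ can be removed. It arises because Sections 5 and 6 each treat one binary scale of the weights at a time.
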